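\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfT}{{\bm T}}
\newcommand{\bfZ}{{\bm Z}}
\newcommand{\bfW}{{\bm W}}
\newcommand{\tT}{\tilde{\bm T}}
\newcommand{\z}{{\bm z}}
\newcommand{\w}{{\bm w}}
\newcommand{\Bd}{\mathbb{B}_{d}}
\newcommand{\Ran}{\overline{\rm Ran}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Characteristic Function]{Complete Nevanlinna-Pick Factors And The Characteristic Function: A Short Proof}
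\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a unitarily invariant kernel on the unit ball which has a complete Nevanlinna-Pick factor $s$. Bhattacharyya and Jindal attached an explicit characteristic function to each pure $1/k$-contraction. Their main theorem says that this function is a partially isometric multiplier whose range is the orthogonal complement of the model space.

We give a short and elementary proof of that theorem. One rearrangement of a series, used twice, reduces it to multiplying the identity $CC^{*}+NN^{*}=I$ by a row on the left and by a column on the right. The proof needs no joint spectrum, no functional calculus and no operator inverse. It also removes three hypotheses: admissibility of $k$, non-vanishing of $k$, and the condition on the radius of convergence of $s$.
\end{abstract}

\maketitle

{\footnotesize \noindent 2020 Mathematics Subject Classification: 47A45, 47A13, 46E22.}

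\section{Introduction}

Let $\Bd$ be the open unit ball of $\mathbb{C}^{d}$. A kernel $k$ on $\Bd$ is {\em unitarily invariant} if it is given by a convergent series
$$k(\z,\w)=\sum_{n=0}^{\infty}a_{n}^{(k)}\la \z,\w\ra^{n},\qquad \z,\w\in\Bd,$$
in which $a_{0}^{(k)}=1$ and every $a_{n}^{(k)}$ is strictly positive. Familiar examples are the Drury-Arveson kernel $(1-\la\z,\w\ra)^{-1}$ and its powers, the generalized Bergman kernels. Real numbers $b_{n}^{(k)}$ are determined by the identity of formal power series
$$\sum_{n=1}^{\infty}b_{n}^{(k)}t^{n}=1-\Big(\sum_{n=0}^{\infty}a_{n}^{(k)}t^{n}\Big)^{-1}.$$

We use the usual multi-index notation. Throughout, $\alpha$ and $\beta$ run over $\mathbb{Z}^{d}_{+}$, while $\gamma$ {\em runs over $\mathbb{Z}^{d}_{+}\setminus\{0\}$}. Put
$$a_{\alpha}^{(k)}=\frac{|\alpha|!}{\alpha!}\,a_{|\alpha|}^{(k)}\quad\text{and}\quad b_{\gamma}^{(k)}=\frac{|\gamma|!}{\gamma!}\,b_{|\gamma|}^{(k)},$$
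so that $k(\z,\w)=\sum_{\alpha}a_{\alpha}^{(k)}\z^{\alpha}\overline{\w^{\alpha}}$. The same notation applies to other power series in $\la\z,\w\ra$.

Let $H_{k}$ be the reproducing kernel Hilbert space of $k$. If $\cX$ is a Hilbert space, then $H_{k}\otimes\cX$ consists of the holomorphic functions $f(\z)=\sum_{\alpha}c_{\alpha}\z^{\alpha}$ with $c_{\alpha}\in\cX$ and $\|f\|^{2}=\sum_{\alpha}\|c_{\alpha}\|^{2}/a_{\alpha}^{(k)}<\infty$. With $k_{\w}=k(\cdot,\w)$, the vectors $k_{\w}\otimes\xi$ are total in this space and satisfy $\la f,k_{\w}\otimes\xi\ra=\la f(\w),\xi\ra$.

A pure $1/k$-contraction $\bfT$ comes with a canonical isometry $V_{\bfT}$ into such a space. As in the theory of Sz.-Nagy and Foias \cite{NF}, a characteristic function of $\bfT$ is a multiplier $\theta$ with $M_{\theta}M_{\theta}^{*}=I-V_{\bfT}V_{\bfT}^{*}$. Explicit ones were found by Eschmeier \cite{Esch} and Bhattacharjee--Das--Sarkar \cite{BDS} for generalized Bergman kernels, by Bhattacharjee--Das--Debnath--Panja \cite{BDDP} for a class of weighted Bergman kernels, and by Bhattacharyya--Jindal \cite{BJ1} for complete Nevanlinna-Pick (CNP) kernels. Bhattacharyya and Jindal then gave one formula for kernels with a CNP factor. That this formula works is the main theorem of \cite{BJ} (Theorem 3.9; we follow the numbering of the arXiv version).

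The mere existence of $\theta$ can also be read off from the Beurling-Lax-Halmos theorem of Clou\^atre--Hartz--Schillo \cite{CHS}. Recently Gu--Luo--Tsikalas--Zhou \cite{GLTZ} showed, for a wide class of pairs of kernels, that existence is equivalent to the validity of such a theorem. The proof in \cite{CHS} is short, but its multiplier comes from an abstract factorization of a positive kernel. To recognize the function of \cite{BJ} as such a factor, one still has to prove the identity \eqref{kernel} below, and that is where the work in \cite{BJ} lies.

The proof in \cite{BJ} first shows that the shift on $H_{k}$ is a pure $1/s$-contraction, where $s$ is the CNP factor, and passes this property to $\bfT$ by dilation. It then locates the Taylor spectrum of $\bfT$ by a result of Clou\^atre--Hartz \cite{CH} and derives a resolvent identity from the several variable functional calculus. After a computation of defect operators, it expands $\theta_{\bfT}(\z)\theta_{\bfT}(\w)^{*}$ into four terms, which are evaluated separately and recombined.

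Here the spectral theory and the expansion both disappear. We start from
\begin{equation}\label{renewal}
k=\Big(1-\frac1s\Big)k+\frac ks ,
\end{equation}
in which $k$, $1-1/s$ and $k/s$ all have non-negative coefficients. The same rearrangement that produces the isometric column $C$ of \cite{BDS} and \cite{BJ} shows that $(V_{\bfT}h)(\z)=R(\z)Ch$ for an explicit row $R(\z)$. The characteristic function is this very row acting on the orthogonal complement of the range of $C$, and the theorem follows at once.

Section \ref{setting} has the definitions and Section \ref{construction} has the proof. The only results taken from the literature are the coefficient description of CNP kernels and the relation \eqref{defect} between the two defect operators of a contraction. The ideas borrowed from earlier work are listed in Remark \ref{credit}.

\section{The setting}\label{setting}

\subsection{The operators}
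Let $\bfT=(T_{1},\dots,T_{d})$ be a tuple of commuting bounded operators on a Hilbert space $\cH$. We write $\bfT^{\alpha}=T_{1}^{\alpha_{1}}\cdots T_{d}^{\alpha_{d}}$ and $\bfT^{*\alpha}=(\bfT^{\alpha})^{*}$.

\begin{definition}
The tuple $\bfT$ is a {\em $1/k$-contraction} if $\sum_{\gamma}b_{\gamma}^{(k)}\bfT^{\gamma}\bfT^{*\gamma}$ converges strongly and $I-\sum_{\gamma}b_{\gamma}^{(k)}\bfT^{\gamma}\bfT^{*\gamma}\geq0$. The positive square root of the last operator is called $\Delta_{\bfT}$. A $1/k$-contraction is {\em pure} if $\sum_{\alpha}a_{\alpha}^{(k)}\bfT^{\alpha}\Delta_{\bfT}^{2}\bfT^{*\alpha}=I$ in the strong operator topology.
\end{definition}

Let $\bfT$ be a pure $1/k$-contraction. Besides commutativity, all we shall use is that
\begin{equation}\label{pure}
\sum_{\alpha}a_{\alpha}^{(k)}\|\Delta_{\bfT}\bfT^{*\alpha}h\|^{2}=\|h\|^{2},\qquad h\in\cH.
\end{equation}
This says precisely that the map
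$$V_{\bfT}:\cH\to H_{k}\otimes\Ran\Delta_{\bfT},\qquad V_{\bfT}h=\sum_{\alpha}a_{\alpha}^{(k)}\z^{\alpha}\otimes\Delta_{\bfT}\bfT^{*\alpha}h,$$
of Ambrozie--Engli\v{s}--M\"uller \cite{AEM} and Arazy--Engli\v{s} \cite{AE} is an isometry. For $\z\in\Bd$, define a bounded operator $F(\z):\cH\to\Ran\Delta_{\bfT}$ by
\begin{equation}\label{F}
F(\z)h=(V_{\bfT}h)(\z)=\sum_{\alpha}a_{\alpha}^{(k)}\z^{\alpha}\Delta_{\bfT}\bfT^{*\alpha}h.
\end{equation}
The series converges absolutely: by \eqref{pure} and the Cauchy-Schwarz inequality, the norms of its terms add up to at most $k(\z,\z)^{1/2}\|h\|$. The reproducing property gives
\begin{equation}\label{Vstar}
V_{\bfT}^{*}(k_{\w}\otimes\xi)=F(\w)^{*}\xi,\qquad \w\in\Bd,\ \xi\in\Ran\Delta_{\bfT}.
\end{equation}
Whenever the series $k_{\z}(\bfT)=\sum_{\alpha}a_{\alpha}^{(k)}\overline{\z^{\alpha}}\,\bfT^{\alpha}$ converges, \eqref{F} reads $F(\z)=\Delta_{\bfT}k_{\z}(\bfT)^{*}$. This is how $F(\z)$ is written in \cite{BJ}; see also Remark \ref{convergence}.

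\subsection{The kernels}
A unitarily invariant kernel $s$ is an irreducible complete Nevanlinna-Pick kernel if and only if $b_{n}^{(s)}\geq0$ for all $n\geq1$, see Lemma 2.3 in \cite{H}. We call such an $s$ a {\em unitarily invariant CNP kernel}, and the reader may take the inequalities as the definition. They force $b_{n}^{(s)}\leq a_{n}^{(s)}$. Hence $\sum_{n}b_{n}^{(s)}t^{n}$ converges for $|t|<1$, the kernel $s$ has no zeros, and
$$1-\frac{1}{s(\z,\w)}=\sum_{\gamma}b_{\gamma}^{(s)}\z^{\gamma}\overline{\w^{\gamma}},\qquad \z,\w\in\Bd.$$

\begin{definition}
A unitarily invariant CNP kernel $s$ is a {\em CNP factor} of $k$ if $k=sg$ for a positive kernel $g$, that is, for $g(\z,\w)=\sum_{n\geq0}a_{n}^{(g)}\la\z,\w\ra^{n}$ with all $a_{n}^{(g)}\geq0$.
\end{definition}

In Section 3 of \cite{BJ} it is also assumed that $k$ has no zeros, that $k$ is {\em admissible} (the coordinate multipliers on $H_{k}$ are bounded and form a $1/k$-contraction), and that $\sum_{n}a_{n}^{(s)}t^{n}$ has radius of convergence exactly $1$. We make none of these assumptions.

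\subsection{The characteristic function}
A function $\theta:\Bd\to\cB(\cX,\Ran\Delta_{\bfT})$ is a {\em multiplier} from $H_{s}\otimes\cX$ to $H_{k}\otimes\Ran\Delta_{\bfT}$ if $M_{\theta}f=\theta f$ defines a bounded operator between these spaces. It is {\em partially isometric} if $M_{\theta}$ is a partial isometry. A multiplier is automatically analytic, because $\theta(\cdot)x=M_{\theta}(1\otimes x)$ is holomorphic for each $x\in\cX$. The next notion is from \cite{BJ}.

\begin{definition}
A pure $1/k$-contraction $\bfT$ {\em admits a characteristic function through $s$} if $I-V_{\bfT}V_{\bfT}^{*}=M_{\theta}M_{\theta}^{*}$ for some Hilbert space $\cX$ and some multiplier $\theta$ from $H_{s}\otimes\cX$ to $H_{k}\otimes\Ran\Delta_{\bfT}$.
\end{definition}

\section{The Construction}\label{construction}

Fix a unitarily invariant kernel $k=sg$ with CNP factor $s$, and a pure $1/k$-contraction $\bfT$ on $\cH$.

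\subsection{A column and a row}
Comparing coefficients in \eqref{renewal}, we find
$$a_{\alpha}^{(k)}=\sum_{\beta+\gamma=\alpha}b_{\gamma}^{(s)}a_{\beta}^{(k)}+a_{\alpha}^{(g)}.$$
Let $x_{\alpha}$ be scalars, or vectors in a Hilbert space, with $\sum_{\alpha}a_{\alpha}^{(k)}\|x_{\alpha}\|<\infty$. Multiplying by $x_{\alpha}$ and summing gives
\begin{equation}\label{split}
\sum_{\alpha}a_{\alpha}^{(k)}x_{\alpha}=\sum_{\gamma}b_{\gamma}^{(s)}\Big(\sum_{\beta}a_{\beta}^{(k)}x_{\beta+\gamma}\Big)+\sum_{\alpha}a_{\alpha}^{(g)}x_{\alpha}.
\end{equation}
Indeed, all coefficients are non-negative, so the equality holds with $\|x_{\alpha}\|$ in place of $x_{\alpha}$. The right side therefore converges absolutely and may be rearranged.

As in \cite{BJ}, let $\tilde{\cH}=\bigoplus_{\gamma}\cH$ and $\cE=\bigoplus_{\alpha}\cE_{\alpha}$, where $\cE_{\alpha}=\Ran\Delta_{\bfT}$ if $a_{\alpha}^{(g)}\neq0$ and $\cE_{\alpha}=0$ otherwise. For $\z\in\Bd$, define $\bfZ:\tilde{\cH}\to\cH$ and $G(\z):\cE\to\Ran\Delta_{\bfT}$ by
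$$\bfZ(h_{\gamma})_{\gamma}=\sum_{\gamma}(b_{\gamma}^{(s)})^{1/2}\z^{\gamma}h_{\gamma},\qquad G(\z)(\xi_{\alpha})_{\alpha}=\sum_{\alpha}(a_{\alpha}^{(g)})^{1/2}\z^{\alpha}\xi_{\alpha}.$$
These rows have square summable scalar entries, so they are bounded. If $\bfW$ denotes the operator $\bfZ$ at the point $\w$, then $\bfZ\bfW^{*}=(1-1/s(\z,\w))I$ and $G(\z)G(\w)^{*}=g(\z,\w)I$. Thus the row
$$R(\z)=\begin{bmatrix}F(\z)\bfZ & G(\z)\end{bmatrix}:\tilde{\cH}\oplus\cE\to\Ran\Delta_{\bfT}$$
satisfies
\begin{equation}\label{RR}
R(\z)R(\w)^{*}=\Big(1-\frac{1}{s(\z,\w)}\Big)F(\z)F(\w)^{*}+g(\z,\w)I.
\end{equation}

\begin{lemma}\label{key}
The formula
$$Ch=\Big((b_{\gamma}^{(s)})^{1/2}\bfT^{*\gamma}h\Big)_{\gamma}\oplus\Big((a_{\alpha}^{(g)})^{1/2}\Delta_{\bfT}\bfT^{*\alpha}h\Big)_{\alpha}$$
defines an isometry $C:\cH\to\tilde{\cH}\oplus\cE$, and $R(\z)C=F(\z)$ for all $\z\in\Bd$.
\end{lemma}

\begin{proof}
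Take $x_{\alpha}=\|\Delta_{\bfT}\bfT^{*\alpha}h\|^{2}$ in \eqref{split}. By \eqref{pure}, applied to $h$ on the left and to $\bfT^{*\gamma}h$ in the inner sum,
$$\|h\|^{2}=\sum_{\gamma}b_{\gamma}^{(s)}\|\bfT^{*\gamma}h\|^{2}+\sum_{\alpha}a_{\alpha}^{(g)}\|\Delta_{\bfT}\bfT^{*\alpha}h\|^{2}=\|Ch\|^{2}.$$
Now take $x_{\alpha}=\z^{\alpha}\Delta_{\bfT}\bfT^{*\alpha}h$. By \eqref{F}, applied to the same vectors,
\[F(\z)h=\sum_{\gamma}b_{\gamma}^{(s)}\z^{\gamma}F(\z)\bfT^{*\gamma}h+\sum_{\alpha}a_{\alpha}^{(g)}\z^{\alpha}\Delta_{\bfT}\bfT^{*\alpha}h=R(\z)Ch.\qedhere\]
\end{proof}

\subsection{The formula and the main theorem}
We now recall the function of \cite{BJ}, keeping the notation used there. Name the two entries of $C$ by writing
$$C=\begin{bmatrix}\tT^{*}\\ \Pi_{\bfT}\end{bmatrix}.$$
So $\tT:\tilde{\cH}\to\cH$ is the row with entries $(b_{\gamma}^{(s)})^{1/2}\bfT^{\gamma}$. It is a contraction by Lemma \ref{key}. Its defect operators $\Gamma_{\bfT}=(I-\tT\tT^{*})^{1/2}$ and $D_{\tT}=(I-\tT^{*}\tT)^{1/2}$ satisfy
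\begin{equation}\label{defect}
\tT D_{\tT}=\Gamma_{\bfT}\tT,
\end{equation}
as those of any contraction do, see (I.3.4) in \cite{NF}. Put $\cD_{\tT}=\Ran D_{\tT}$.

Since $C$ is an isometry, $\Pi_{\bfT}^{*}\Pi_{\bfT}=\Gamma_{\bfT}^{2}$. The polar decomposition of $\Pi_{\bfT}$ is therefore $\Pi_{\bfT}=u\Gamma_{\bfT}$, where $u:\cH\to\cE$ is a partial isometry with kernel ${\rm Ker}\,\Gamma_{\bfT}$ and range $\Ran\Pi_{\bfT}$. Let $i$ be the inclusion of $\hat{\cH}=\cE\ominus\Ran\Pi_{\bfT}$ into $\cE$, so that $uu^{*}+ii^{*}=I_{\cE}$. Set
\begin{equation}\label{N}
N=\begin{bmatrix}B\\ D\end{bmatrix}=\begin{bmatrix}D_{\tT}&0\\ -u\tT&-i\end{bmatrix}:\cD_{\tT}\oplus\hat{\cH}\to\tilde{\cH}\oplus\cE,
\end{equation}
and let $D_{\alpha}$ be the component of $D$ in $\cE_{\alpha}$.

\begin{definition}\label{chfn}
The {\em characteristic function} $\theta_{\bfT}:\Bd\to\cB(\cD_{\tT}\oplus\hat{\cH},\Ran\Delta_{\bfT})$ of $\bfT$ is
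$$\theta_{\bfT}(\z)=\sum_{\alpha}(a_{\alpha}^{(g)})^{1/2}D_{\alpha}\z^{\alpha}+F(\z)\bfZ B=R(\z)N.$$
\end{definition}

With $\Delta_{\bfT}k_{\z}(\bfT)^{*}$ written for $F(\z)$, the middle expression is formula (3.6) of \cite{BJ}. The one property of $N$ that we need is a form of the classical unitary dilation of a contraction.

\begin{lemma}\label{julia}
$CC^{*}+NN^{*}=I$ on $\tilde{\cH}\oplus\cE$.
\end{lemma}

\begin{proof}
If $D_{\tT}x=0$, then $\tT x\in{\rm Ker}\,\Gamma_{\bfT}={\rm Ker}\,u$ by \eqref{defect}. So the matrix in \eqref{N}, regarded on all of $\tilde{\cH}\oplus\hat{\cH}$, is the extension of $N$ by zero, and we may use it to compute $NN^{*}$. We have $u\tT D_{\tT}=u\Gamma_{\bfT}\tT=\Pi_{\bfT}\tT$ and
$$u\tT\tT^{*}u^{*}+ii^{*}=u(I-\Gamma_{\bfT}^{2})u^{*}+ii^{*}=I-\Pi_{\bfT}\Pi_{\bfT}^{*}.$$
Hence
\[NN^{*}=\begin{bmatrix}I-\tT^{*}\tT&-\tT^{*}\Pi_{\bfT}^{*}\\ -\Pi_{\bfT}\tT&I-\Pi_{\bfT}\Pi_{\bfT}^{*}\end{bmatrix}=I-CC^{*}.\qedhere\]
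\end{proof}

The following is Theorem 3.9 of \cite{BJ} without the three additional assumptions. Its last sentence is the existence result, Theorem 2.13 there.

\begin{thm}\label{main}
Let $k$ be a unitarily invariant kernel with a CNP factor $s$, and let $\bfT$ be a pure $1/k$-contraction. Then $\theta_{\bfT}$ is a partially isometric multiplier from $H_{s}\otimes(\cD_{\tT}\oplus\hat{\cH})$ to $H_{k}\otimes\Ran\Delta_{\bfT}$, and
\begin{equation}\label{identity}
V_{\bfT}V_{\bfT}^{*}+M_{\theta_{\bfT}}M_{\theta_{\bfT}}^{*}=I.
\end{equation}
In particular, $\bfT$ admits a characteristic function through $s$.
\end{thm}

\begin{proof}
Multiply $CC^{*}+NN^{*}=I$ by $R(\z)$ on the left and by $R(\w)^{*}$ on the right. Since $R(\z)C=F(\z)$ and $R(\z)N=\theta_{\bfT}(\z)$, we get
$$F(\z)F(\w)^{*}+\theta_{\bfT}(\z)\theta_{\bfT}(\w)^{*}=R(\z)R(\w)^{*}.$$
Substitute \eqref{RR}, cancel $F(\z)F(\w)^{*}$ and multiply by $s(\z,\w)$. The result is
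\begin{equation}\label{kernel}
F(\z)F(\w)^{*}+s(\z,\w)\theta_{\bfT}(\z)\theta_{\bfT}(\w)^{*}=k(\z,\w)I.
\end{equation}
In other words, the assignment
$$k_{\w}\otimes\xi\ \longmapsto\ F(\w)^{*}\xi\oplus\big(s_{\w}\otimes\theta_{\bfT}(\w)^{*}\xi\big)$$
preserves inner products, and so it extends to an isometry on $H_{k}\otimes\Ran\Delta_{\bfT}$. The first component of this isometry is $V_{\bfT}^{*}$ by \eqref{Vstar}. If $A$ is the second, then $V_{\bfT}V_{\bfT}^{*}+A^{*}A=I$. For $f\in H_{s}\otimes(\cD_{\tT}\oplus\hat{\cH})$,
$$\la(A^{*}f)(\w),\xi\ra=\la f,s_{\w}\otimes\theta_{\bfT}(\w)^{*}\xi\ra=\la\theta_{\bfT}(\w)f(\w),\xi\ra.$$
Thus $\theta_{\bfT}$ is a multiplier with $M_{\theta_{\bfT}}=A^{*}$, and \eqref{identity} holds. Finally, $I-V_{\bfT}V_{\bfT}^{*}$ is a projection, so $M_{\theta_{\bfT}}$ is a partial isometry.
\end{proof}

\begin{remark}
Any operator $N$ with $CC^{*}+NN^{*}=I$ would serve in this proof. If one only wants some explicit characteristic function, one may take the restriction of $R(\z)$ to ${\rm Ker}\,C^{*}$. Then \eqref{defect}, the polar decomposition and Lemma \ref{julia} are not needed. Their role is to obtain exactly the function of \cite{BJ}.
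\end{remark}

\begin{remark}
With no condition on the radius of convergence, Theorem \ref{main} applies to every unitarily invariant $k$ with $\sup_{n}a_{n}^{(k)}/a_{n+1}^{(k)}<\infty$. Choose $0<\varepsilon\leq1$ such that $\varepsilon a_{n}^{(k)}\leq a_{n+1}^{(k)}$ for all $n$. Then $s(\z,\w)=(1-\varepsilon\la\z,\w\ra)^{-1}$ is a CNP factor of $k$, since $a_{n+1}^{(g)}=a_{n+1}^{(k)}-\varepsilon a_{n}^{(k)}\geq0$.
\end{remark}

\begin{remark}\label{convergence}
The operator $k_{\z}(\bfT)$ played no part above. For completeness, we check by elementary means that it exists under the assumption of \cite{BJ} that $\sum_{n}a_{n}^{(s)}t^{n}$ has radius of convergence $1$.

From $s=(1-1/s)s+1$ we get $a_{\alpha}^{(s)}=\sum_{\beta+\gamma=\alpha}b_{\gamma}^{(s)}a_{\beta}^{(s)}$ for $\alpha\neq0$. It follows by induction on $|\alpha|$ that $a_{\alpha}^{(s)}\|\bfT^{\alpha}\|^{2}\leq1$, because
$$a_{\alpha}^{(s)}\|\bfT^{*\alpha}h\|^{2}=\sum_{\beta+\gamma=\alpha}b_{\gamma}^{(s)}a_{\beta}^{(s)}\|\bfT^{*\beta}\bfT^{*\gamma}h\|^{2}\leq\sum_{\gamma}b_{\gamma}^{(s)}\|\bfT^{*\gamma}h\|^{2}\leq\|h\|^{2}.$$
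Next, $a_{n}^{(s)}$ is the sum of the products $b_{n_{1}}^{(s)}\cdots b_{n_{j}}^{(s)}$ over all finite sequences of positive integers with sum $n$. Concatenating sequences shows that $a_{m+n}^{(s)}\geq a_{m}^{(s)}a_{n}^{(s)}$. By Fekete's lemma $(a_{n}^{(s)})^{1/n}$ has a limit, which must be $1$. Given $\z\in\Bd$, choose $\rho>1$ with $\rho^{2}\z\in\Bd$. As $\limsup_{n}(a_{n}^{(k)})^{1/n}\leq1$, there is a constant $c$ with $a_{n}^{(k)}\leq c\rho^{n}a_{n}^{(s)}$ for all $n$. By the Cauchy-Schwarz inequality,
\begin{align*}
\sum_{\alpha}a_{\alpha}^{(k)}|\z^{\alpha}|\,\|\bfT^{\alpha}\|&\leq c\sum_{\alpha}(a_{\alpha}^{(s)})^{1/2}|(\rho^{2}\z)^{\alpha}|\,\rho^{-|\alpha|}\\
&\leq c\,s(\rho^{2}\z,\rho^{2}\z)^{1/2}(1-\rho^{-2})^{-d/2}<\infty.
\end{align*}
So the series $k_{\z}(\bfT)$ converges in norm and $F(\z)=\Delta_{\bfT}k_{\z}(\bfT)^{*}$.
\end{remark}

\begin{remark}\label{credit}
The function $\theta_{\bfT}$ and the theorem are due to Bhattacharyya and Jindal \cite{BJ}, who built on Section 4 of Eschmeier's paper \cite{Esch}. The isometry of $C$ is deduced from the recursion for the coefficients in Section 2 of \cite{BDS} for generalized Bergman kernels, and in Lemma 3.4 of \cite{BJ} in general. The first half of Lemma \ref{key} is that argument in scalar form. Completing $C$ to a unitary, in particular by the inclusion of ${\rm Ker}\,C^{*}$, is the method of characteristic triples of \cite{BDS}. Lemma \ref{julia} is the familiar computation with the Julia-Halmos matrix \cite{Halmos}, and its conclusion is stated in the proof of Lemma 3.7 of \cite{BJ}. The passage from \eqref{kernel} to \eqref{identity} is standard, compare Lemma 2.1 in \cite{CHS}.

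The relation $R(\z)C=F(\z)$ amounts to identity (3.5) of \cite{BJ} multiplied on the left by $\Delta_{\bfT}$. What this note adds is that this weaker relation follows directly from \eqref{split}, and that, once put in the form
$$R(\z)\begin{bmatrix}C&N\end{bmatrix}=\begin{bmatrix}F(\z)&\theta_{\bfT}(\z)\end{bmatrix},$$
it yields \eqref{kernel} in a single step. That step is the lurking isometry argument of interpolation theory, see \cite{BTV} and Chapter 8 of \cite{AM}, run in reverse. There a kernel identity produces an isometry, and here an isometry produces the kernel identity.
\end{remark}

\end{document}
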